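\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{\bf The stochastic traveling salesman problem:
Neighbor ranks and the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Percus and Martin conjectured from simulations that the frequency with which an
optimal tour links a city to its $k$th-nearest neighbor falls exponentially in
$k$, in every dimension, in both the random link and the Euclidean ensembles.
We prove this. In the random link model we show that the frequencies converge to
an explicit cavity formula, and find the exact decay rate for every $d>0$. At
$d=2$ the decay factor is $(\sqrt5-1)/2$. In the renormalized model
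($d=\infty$) the exponential law fails, and the frequency is asymptotic to a
constant times $k^{5/4}e^{-\sqrt{8k}}$. In the Euclidean ensemble we obtain
exponential upper and lower bounds, uniform in the number $N$ of cities. The
largest rank in the optimal Euclidean tour is therefore of order $\ln N$.
\end{abstract}

\centerline{Key words: combinatorial optimization, cavity method, nearest neighbors}

\section{Introduction}

The traveling salesman problem (TSP) asks for the shortest closed tour through
$N$ cities. On random instances the optimal tour seldom reaches beyond the first
few neighbors of a city, a fact on which practical heuristics rely. To quantify
it, let
\[
f_k(N)=\tfrac12\,\P(\text{the optimal tour links city 1 to its $k$th-nearest neighbor}),
\]
so that $\sum_k f_k(N)=1$. Sourlas \cite{Sourlas} observed that these
frequencies fall rapidly with the rank $k$. Percus and Martin \cite{PM}, in the
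course of testing the cavity predictions \cite{MP,KM} for the random link TSP,
found the decay to be very nearly exponential. They conjectured an exponential
law for every dimension and for the Euclidean TSP as well, and asked for a cavity
calculation of $f_k$.

Much has since been proved about the length of the tour. Its cavity value was
confirmed by W\"astlund for $d=1$ \cite{W10,PW} and for $d\ge1$ \cite{W09}.
Kleptsyn and Triestino \cite{KT} showed for $d>1$ that the cavity fields are
functions of the link lengths. Progress on ranks has been confined to the
matching problem. There the law $2^{-k}$ at $d=1$, conjectured in \cite{HBM}, was
proved for bipartite matching by Aldous \cite{A01}. Parisi and Rati\'eville
\cite{PR} treated other dimensions by a non-rigorous cavity and saddle point
calculation. For tours we know only of further numerical work \cite{Chak}.

In this paper we prove the conjecture. In the {\it random link\/} model, let
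$U_{ij}$ ($i<j$) be independent and uniform on $[0,1]$, and define the lengths by
\[
\Lambda(l_{ij})=NU_{ij},\qquad
\Lambda(l)=\begin{cases} l_+^{\,d},&0<d<\infty,\\ e^{l},&d=\infty.\end{cases}
\]
Up to a change of scale, the first case is the density
$\rho_d(l)\propto l^{d-1}$ of \cite{PM}. Up to a shift, the second is the
renormalized model of \cite{CBBMP,PM}. Neither operation affects the tour or the
ranks.

\begin{theorem}\label{t1}
In the random link model with $0<d\le\infty$, the limit
$f_k=\lim_{N\to\infty}f_k(N)$ exists and is given by (\ref{fk}) below. As
$k\to\infty$:
\begin{itemize}
\item[(a)] For $0<d\le1$, $\ln f_k=-k\ln2+o(k)$. At $d=1$,
$f_k\sim C_1k\,2^{-k}$, with $C_1>0$ given by (\ref{C1}).
\item[(b)] For $1<d<\infty$,
\[
\ln f_k=k\ln\lambda_d-\kappa_d\,k^{1-1/d}+o(k^{1-1/d}),
\]
where $\kappa_d>0$ is given by (\ref{kappa}) and $\lambda_d$ is the root in
$(\frac12,1)$ of
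\begin{equation}\label{lambda}
(1-\lambda)^{-1/(d-1)}-\lambda^{-1/(d-1)}=1 .
\end{equation}
In particular $\lambda_2=(\sqrt5-1)/2$.
\item[(c)] For $d=\infty$,
$f_k\sim 2^{1/4}\sqrt{\pi}\,e^{-1}\,k^{5/4}e^{-\sqrt{8k}}$.
\end{itemize}
\end{theorem}

The number $\lambda_d$ is the one predicted for matching in \cite{PR}, where a
stretched exponential at $d=\infty$ was also found.

In the {\it Euclidean\/} model the cities are independent and uniform in a
$d$-dimensional cube of volume $N$, with free or periodic boundary conditions.
No cavity solution is available here, and the proof is geometric.

\begin{theorem}\label{t2}
In the Euclidean model with $d\ge2$ there are constants $c,C>0$, depending only
on $d$, such that for all $N\ge3$, $k\ge1$ and $L>0$,
\begin{gather}
f_k(N)\le Ce^{-ck},\qquad\text{and}\qquad
f_k(N)\ge e^{-Ck}\ \text{ if } k\le cN,\label{euc}\\
\P(\text{city 1 has a tour link longer than }L)\le Ce^{-cL^d}.\label{tail}
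\end{gather}
With probability tending to 1, the largest rank used by the tour lies between
$c\ln N$ and $C\ln N$, and its longest link has length between $c(\ln N)^{1/d}$
and $C(\ln N)^{1/d}$.
\end{theorem}

Section \ref{s2} derives the cavity formula and Section \ref{s3} proves that it
is exact. Sections \ref{s4} and \ref{s5} find its asymptotics. Section \ref{s6}
proves Theorem \ref{t2} and can be read independently. The constants $c,C>0$ may
change from line to line, and ``whp'' means with probability tending to 1 as
$N\to\infty$.

\section{Background and the cavity method}\label{s2}

At large $N$ the lengths $l_j$ from a city to the others form a Poisson process
with mean function $\Lambda$. The zero-temperature cavity method attaches
independent fields $X_j$, with a common law $\mu$, to these neighbors. The city
is linked to the two neighbors with the smallest values of $l_j-X_j$, and
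self-consistency requires that the second smallest value again have law $\mu$.

Let $X,X'$ be independent with law $\mu$. The points $l_j-X_j$ form a Poisson
process with mean function $H(x)=\E\Lambda(x+X)$, so the requirement is
\begin{equation}\label{cav}
F(x):=\P(X>x)=g(H(x)),\qquad g(h)=(1+h)e^{-h}.
\end{equation}
This is the Krauth--M\'ezard equation \cite{KM} in our normalization. By a
solution we mean a law on $\mathbb R$ satisfying (\ref{cav}) with $H$ finite. The
predicted length per city is
\[
\beta=\tfrac12\int l\;\P(X+X'>l)\,d\Lambda(l).
\]

For any solution $F>0$, so $H$ increases continuously and strictly from $0$ to
$\infty$, and $H(X)$ has density $he^{-h}$. When $d=\infty$ we have
$H(x)=Ae^x$ with $A=\E e^X=2/A$, so the solution is $H(x)=\sqrt2\,e^x$. When
$d<\infty$ and $x_0$ is the median, $H(x)\ge\frac12(x+x_0)_+^d$. Hence $F(x)$ is
$O(e^{-cx^d})$ as $x\to\infty$, and so are $H(-x)$ and $\P(X<-x)\le H(-x)$. In
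particular $X$ has all moments. We write $m=\E X$.

\begin{lemma}\label{exist}
Equation (\ref{cav}) has a solution for every $0<d<\infty$. If $1\le d<\infty$,
every solution has $m>0$.
\end{lemma}

\begin{proof}
To a law $\nu$ on $[-\theta,\theta]$ associate the law of $\min(Z,\theta)$, where
$\P(Z>x)=g(H_\nu(x))$. This is a weakly continuous map of the set of such laws
into itself, so it has a fixed point by the Schauder--Tychonoff theorem. At the
fixed point $F\le g(H)$, with equality for $x<\theta$.

Define $h_0$ and $x_0$ by $g(h_0)=\frac12$ and $H(x_0)=h_0$. If $x_0\ge\theta$,
then $\P(X=\theta)\ge\frac12$ and $h_0\ge H(\theta)\ge\frac12(2\theta)^d$, which
is false for large $\theta$. So $x_0$ is a median and
$H(x)\ge\frac12(x+x_0)_+^d$. This gives $x_0\le C$ and
\[
\P(X+x_0>s)\le g(s^d/2)\qquad(s>0).
\]
Thus $(X+x_0)_+^d$ has mean $h_0$ and bounded second moment, so
$\P(X>-x_0)\ge p_0$ for some $p_0>0$ independent of $\theta$. If $x_0<0$, then
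$H(0)\ge p_0|x_0|^d$ and $p_0\le F(0)\le g(p_0|x_0|^d)$. Hence $|x_0|\le C$.

The upper tail of $X$ is therefore bounded uniformly in $\theta$, and so is the
lower tail, because $\P(X\le-s)\le H(-s)$. Along a subsequence
$\theta\to\infty$ the laws converge weakly and the functions $H$ converge
pointwise. The limit solves (\ref{cav}).

For the second claim put $J_i=\int_0^\infty H^{-1}(h)h^ie^{-h}dh$. Then
$m=J_1$, and $J_1>J_0$ because $H^{-1}$ is increasing. By symmetry,
$\E(X+X')_+^{d+1}=2\E[XH(X)]=2J_2$. The same expectation equals
\[
(d+1)\int F(x)H(x)\,dx=(d+1)(J_2-J_1-J_0),
\]
by an integration by parts. So $(d+1)(J_0+J_1)=(d-1)J_2\ge0$, and $m>0$.
\end{proof}

We fix any solution from now on and compute the rank frequencies it predicts, as
was done for matching in \cite{A01,PR}. Consider a neighbor at distance $l$ with
field $x$, and put $t=l-x$. Call another neighbor {\it better\/} if
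$l_j-X_j<t$. The numbers of neighbors that are nearer but not better, nearer and
better, and farther but better are independent Poisson variables, with means
\[
a=\E\big(\Lambda(l)-\Lambda(t+X)\big)_+,\qquad b=\Lambda(l)-a,\qquad
b'=\E\big(\Lambda(t+X)-\Lambda(l)\big)_+ .
\]
Note that $b+b'=H(t)$. The neighbor has rank $k$ and is used exactly when $k-1$
others are nearer and at most one is better. By the Mecke formula the prediction
is therefore
\begin{equation}\label{fk}
f_k=\frac12\iint Q_k\;\mu(dx)\,d\Lambda(l),\qquad
Q_k=e^{-H(t)-a}\left[(1+b')\frac{a^{k-1}}{(k-1)!}+b\,\frac{a^{k-2}}{(k-2)!}\right].
\end{equation}
The last term is absent for $k=1$. Observe that $\sum_kQ_k=F(t)$.

\section{Exactness of the cavity formula}\label{s3}

Convergence of the tour length does not by itself determine the ranks. We need
the local structure of the optimal tour, for all $0<d\le\infty$. We obtain it by
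adapting Aldous's argument for the assignment problem \cite{A01}. We add a
patching step, in the spirit of Frieze \cite{Frieze} and based on the rotations
of P\'osa \cite{Posa}.

\subsection*{The limiting tree}

Let $\T$ be the tree with root $o$ in which the lengths from each vertex to its
children form an independent Poisson process with mean function $\Lambda$. The
$R$-neighborhood of a vertex is the union of the paths from it having at most $R$
links, each with $\Lambda(l)\le R$. Local convergence means convergence in law of
these neighborhoods for every $R$.

A random marking of $\T$ is {\it invariant\/} if it obeys the mass transport
principle: $\E\sum_v\phi(o,v)=\E\sum_v\phi(v,o)$ for every nonnegative measurable
function $\phi$ of the marked tree and two of its vertices. We use the following
standard facts \cite{A01,AS,AL}.
\begin{itemize}
\item The $R$-neighborhoods of finitely many given cities converge in total
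variation to those of independent copies of $\T$.
\item A local limit of marked finite instances, seen from a uniformly chosen
city, is invariant.
\item It suffices to check invariance for $\phi$ supported on adjacent pairs.
\item Two invariant markings, taken conditionally independent given the lengths,
are jointly invariant. (The lengths are distinct, and invariance says that the
conditional law of the marks does not depend on the position of the root.)
\end{itemize}

By (\ref{cav}) and Kolmogorov's extension theorem we can attach fields to the
oriented links of $\T$ so that
\[
X_{v\to w}=\text{the second smallest of }\ y_{vu}:=l_{vu}-X_{u\to v},
\quad u\sim v,\ u\ne w .
\]
The fields pointing toward $o$ from any given depth are independent with law
$\mu$, and independent of the lengths above that depth. The fields pointing away
from $o$ are then defined by the recursion.

The {\it link measure\/} is obtained by summing over the neighbors $v$ of $o$ and
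taking expectations. Under it, $l_{ov}$ is distributed as $d\Lambda$, and the two
sides of the link, with their inward fields, are independent and identically
distributed. This description is symmetric in $o$ and $v$, so the marking is
invariant.

Let $y_v^{(1)}<y_v^{(2)}<\cdots$ be the ordered values of $y_{vu}$, and call the
corresponding neighbors the first, second, \dots\ {\it choice\/} of $v$. Put
\[
M^*=\{vw:\ l_{vw}<X_{v\to w}+X_{w\to v}\}.
\]
A link $vw$ lies in $M^*$ exactly when $w$ is one of the first two choices of
$v$. So $M^*$ is a 2-factor, that is, a subgraph with all degrees equal to 2.
Define the cost of an invariant 2-factor $M$ to be
$\frac12\E\sum_{ow\in M}l_{ow}$. The cost of $M^*$ is $\beta$.

\begin{lemma}\label{rigid}
Let $M$ be an invariant 2-factor of $\T$, taken conditionally independent of the
fields given the lengths. If its cost is at most $\beta$, then $M=M^*$ almost
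surely. In particular $M^*$ is a function of the lengths.
\end{lemma}

\begin{proof}
Put $\pi_v=\frac12(y_v^{(2)}+y_v^{(3)})$ and $r_{vw}=l_{vw}-\pi_v-\pi_w$. The
tail bounds of Section \ref{s2} show that $\pi_o$ is integrable. The field
$X_{v\to w}$ equals $y_v^{(3)}$ if $vw\in M^*$ and $y_v^{(2)}$ otherwise. Since
$l_{vw}=y_{vw}+X_{w\to v}=y_{wv}+X_{v\to w}$,
\[
2r_{vw}=\begin{cases}
(y_{vw}-y_v^{(2)})+(y_{wv}-y_w^{(2)})\le0,& vw\in M^*,\\
(y_{vw}-y_v^{(3)})+(y_{wv}-y_w^{(3)})\ge0,& vw\notin M^*.
\end{cases}
\]
By mass transport $\E\sum_{ow\in M}\pi_w=2\E\pi_o$, and likewise for $M^*$.
Hence
\[
\text{cost}(M)-\beta=\tfrac12\,\E\sum_{ow\in M\triangle M^*}|r_{ow}| .
\]
So every link of $M\triangle M^*$ is {\it tight\/}, meaning that $r=0$. A link is
tight exactly when its ends are mutual second choices or mutual third choices, so
the tight links form disjoint paths. Every vertex touched by $M\triangle M^*$ has
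degree at least 2 in it. If $M\ne M^*$, there is thus an infinite tight path. We
show that there is none.

No component of the tight graph is infinite in one direction only. Otherwise its
end would receive infinite mass when each of its vertices sends it a unit mass.

Now work under the link measure of $ov$. Let $A$ be the event that $o$ is the
second choice of $v$ and that an infinite tight path starts at $v$ and avoids
$o$. This event is determined by $l_{ov}$, $X_{o\to v}$ and the side of $v$. On
$A$ we have $y_{ov}<X_{o\to v}$. Given these data, the smallest $y_{ou}$ with
$u\ne v$ exceeds $y_{ov}$ with probability
$1-H(y_{ov})/H(X_{o\to v})>0$. In that case $v$ is the first choice of $o$, the
link $ov$ is not tight, and $v$ is the end of a one-way infinite component. So
$A$ has measure zero. Every infinite tight path contains a link on which $A$
occurs, and hence no such path exists.

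For the last claim, take $M$ to be a conditionally independent copy of $M^*$.
\end{proof}

\subsection*{From the tree to a tour}

A {\it path cover\/} is a set of disjoint paths covering all cities, single
cities being allowed. A new link {\it reduces\/} a cover if it joins two of its
paths end to end or, when there is only one path, closes it into a tour.

Suppose that each city $i$ is given a set $\Gamma(i)$ of other cities, and that
for some $0<\gamma<1$
\begin{equation}\label{expand}
|\Gamma(S)|\ge6|S|\qquad\text{whenever }|S|\le\gamma N,
\end{equation}
where $\Gamma(S)=\bigcup_{i\in S}\Gamma(i)$. Links $ij$ with $j\in\Gamma(i)$ are
called $\Gamma$-links. A {\it rotation\/} adds a $\Gamma$-link to a path cover
and deletes one link, producing another path cover.

\begin{lemma}\label{rot}
Let $G$ be a cover with $n$ paths and let $s=\lceil\log_2(2N/n)\rceil$. Call a
link useful if it reduces some cover obtained from $G$ by at most $2s$ rotations.
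Then either some $\Gamma$-link is useful, or at least $\gamma^2N^2/2$ links are
useful.
\end{lemma}

\begin{proof}
Suppose that no $\Gamma$-link is useful. Fix an endpoint $x$ of $G$, and call an
endpoint $y$ {\it active\/} if $xy$ reduces the current cover.

Let $y$ be active, and let $w\in\Gamma(y)$ be non-adjacent to $y$. Since $yw$ is
not useful, $w\neq x$ and $w$ is not an endpoint of another path. We rotate by
adding $yw$ and deleting a link $wz$, chosen as follows. If $w$ is on the path of
$y$, then $z$ is the neighbor of $w$ toward $y$. Otherwise $z$ is a neighbor of
$w$, taken on the side away from $x$ if $x$ is on the path of $w$. In both cases
$x$ remains an endpoint and $z$ is active. We call $w$ the pivot, and perform the
next rotation from $z$.

Let $S_j$ be the set of active endpoints reached in this way by at most $j$
rotations. Then $|S_0|\ge\max(1,n-1)\ge n/2$. Take $j<s$, $y\in S_j$ and
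$w\in\Gamma(y)$, and suppose that neither $w$ nor any $G$-neighbor of $w$ lies in
$S_j$. Then $w$ was never a pivot on the way to $y$, since its first use as a
pivot would have put one of its $G$-neighbors in $S_j$. So $w$ still has its
original links, and pivoting at $w$ puts one of its $G$-neighbors in $S_{j+1}$.

It follows that $|\Gamma(S_j)|\le3|S_{j+1}|$. By (\ref{expand}), $|S_j|$ doubles
until it exceeds $\gamma N$, and so $|S_s|>\gamma N$.

Each $x'\in S_s$ is an endpoint of a cover reached by at most $s$ rotations.
Repeating the argument from that cover, with $x'$ in place of $x$, gives more
than $\gamma N$ useful links at $x'$.
\end{proof}

\begin{lemma}\label{upper}
For every $\zeta>0$, the optimal tour length is whp at most $(\beta+\zeta)N$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$, and then a much smaller $\delta>0$. Let $U'_{ij}$,
$W_{ij}$ ($i<j$) and $V_{ij}$ ($i\ne j$) be independent uniform variables. The
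minimum below is at most $u$ with probability at most $u$, so we may arrange that
\[
U_{ij}\le\min\big(U'_{ij}/(1-3\varepsilon),\ V_{ij}/\varepsilon,\
V_{ji}/\varepsilon,\ W_{ij}/\varepsilon\big).
\]
Let $l'$ be the lengths defined by $U'$. Then
$l\le(1-3\varepsilon)^{-1/d}l'$ if $d<\infty$, and
$l\le l'-\ln(1-3\varepsilon)$ if $d=\infty$.

{\it A path cover.} By Lemma \ref{rigid} and martingale convergence, there are
$\theta$, $R\ge\max(1/\delta,\Lambda(\theta))$ and a rule for selecting links
with the following properties. The rule looks only at the $R$-neighborhoods of
the two ends of a link, and is symmetric in them. It selects a link only if
$|l|\le\theta$ and these neighborhoods form a tree. On $\T$ the selected set
$M^\delta$ satisfies
\[
\E\sum_{ow\in M^\delta\triangle M^*}(1+|l_{ow}|)\le\delta .
\]
Apply this rule to the lengths $l'$. Neighborhoods of distinct cities are
asymptotically independent, and the number of links with $|l'|\le\theta$ at a
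city has bounded moments. So Chebyshev's inequality shows that whp the selected
graph has $l'$-length at most $(\beta+\delta)N$ and
$\sum_v|\deg v-2|\le2\delta N$. It has no cycle with $1/\delta$ or fewer links.
Delete at most $2\delta N$ links to make all degrees at most 2, and then one link
from each cycle. This leaves a cover with at most $4\delta N$ paths.

{\it Patching.} Let $\Gamma(i)$ consist of the eight cities $j$ with the smallest
$V_{ij}$. Property (\ref{expand}) holds whp for a small absolute constant
$\gamma$, since the probability that it fails is at most
\[
\sum_{1\le j\le\gamma N}\binom Nj\binom N{6j}\Big(\frac{6j}{N-1}\Big)^{8j}
\le\sum_{1\le j\le\gamma N}(Cj/N)^j=o(1).
\]
Use Lemma \ref{rot} repeatedly to reduce the cover to a tour. Whenever no
$\Gamma$-link is useful, reveal further links in increasing order of $W$ until a
useful one appears. During the first $N$ revelations, each link is useful with
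conditional probability at least $\gamma^2/2$. If $4\delta<\gamma^2/4$, then whp
$N$ revelations suffice, and all revealed links have $W\le3/N$. The total number
of links added or deleted is
\[
O(\delta N)+\sum_{n\le4\delta N}O\big(\ln(2N/n)\big)
=O\big(\delta\ln(1/\delta)\big)N .
\]

{\it The length.} By Chebyshev's inequality, whp $\sum l_+^2\le C_\varepsilon N$
over the $\Gamma$-links and the revealed links, and $\sum(l'_-)^2\le CN$ over all
links. By the Cauchy--Schwarz inequality, the added links and the deleted links
of negative length together cost at most
$C_\varepsilon\sqrt{\delta\ln(1/\delta)}\,N$. Now let $\delta\to0$, and then
$\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{local}
The optimal tour, seen from city 1, converges locally to $M^*$. In particular
$f_k(N)$ converges to the expression (\ref{fk}).
\end{proposition}

\begin{proof}
The marks ``in the tour'' are binary, so every subsequence has a further
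subsequence along which the tour converges to an invariant subgraph $M$ of $\T$.
Whp $\sum l_-\le CN$ over all links. Together with Lemma \ref{upper}, this shows
that whp at most $CN/\theta$ tour links are longer than $\theta$. So no link
escapes to infinity, and $M$ is a 2-factor.

For fixed $\theta>0$, the quantity $N^{-1}\sum_{\rm tour}\min(l,\theta)$ is always
at most $\theta$, and is whp at most $\beta+\zeta$. Its expectation converges to
$\frac12\E\sum_{ow\in M}\min(l_{ow},\theta)$, because
$\sum_j(\theta-l_{1j})_+$ is bounded in $L^2$. Letting $\zeta\to0$ and
$\theta\to\infty$ gives $\text{cost}(M)\le\beta$. By Lemma \ref{rigid}, $M=M^*$.
Finally, (\ref{fk}) is half the probability that the $k$th shortest link at $o$
lies in $M^*$.
\end{proof}

\section{Rank analysis: finite $d$}\label{s4}

We now prove parts (a) and (b) of Theorem \ref{t1}. The relevant saddle point is
the one exhibited in \cite{PR}, where it was assumed to be the global maximum. We
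have to prove this and to control the rest of the integral.

Put $x=\xi k^{1/d}$ and $t=\tau k^{1/d}$, and let $D$ be the triangle
$\xi+\tau\ge0$, $\ \xi,\tau\le3^{1/d}$. Since $H(x)\sim x^d$, we have
$\ln F(x)\sim-x^d$. As $Q_k\le F(t)$, the part of (\ref{fk}) outside $D$ is at
most
\[
\E\big[\Lambda(X+X');\ \max(X,X')>(3k)^{1/d}\big]
\le C\,F\big((3k)^{1/d}\big)^{1/2}=O(e^{-k}).
\]
This is negligible compared with $2^{-k+o(k)}$.

Inside $D$ we integrate over $h=H(x)$ and $u=\Lambda(l)$. The region has area
$O(k^2)$, and the integrand $I_k=he^{-h}Q_k$ satisfies
\begin{equation}\label{Ik}
I_k\le k^C\,e^{-H(x)-H(t)-a}\,(ea/k)^{k-2}.
\end{equation}
The reverse inequality holds, with $k^{-C}$ in place of $k^C$, wherever $a/k$ and
$h$ are bounded away from zero. Uniformly on $D$,
\[
H(x)/k\to\xi_+^d,\qquad H(t)/k\to\tau_+^d,\qquad
a/k\to\alpha:=\big((\xi+\tau)^d-\tau_+^d\big)_+ .
\]
The $k$th root of the right side of (\ref{Ik}) therefore converges uniformly to
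$e^{\Phi}$, where
\[
\Phi=1+\ln\alpha-S,\qquad S=\xi_+^d+\tau_+^d+\alpha .
\]
Since $1+\ln S-S\le0$, we have $\Phi\le\ln(\alpha/S)$, with equality only at
$S=1$. It remains to maximize the scale-invariant ratio $\alpha/S$.

If $\xi\le0$, then $\alpha=0$. If $\xi>0$ and either $\tau\le0$ or $d\le1$, then
$\alpha\le\xi^d$, and so $\alpha/S\le\frac12$. For $d\le1$ the maximum of $\Phi$
is thus $-\ln2$, attained at $(2^{-1/d},0)$. A small square about this point has
$(h,u)$-area of order $k^2$. This proves $\ln f_k=-k\ln2+o(k)$.

Let $d>1$, $\lambda=\lambda_d$ and $q=1/(d-1)$. For $\xi,\tau>0$, H\"older's
inequality and (\ref{lambda}) give
\[
(\xi+\tau)^d\le(\lambda^{-q}+1)^{d-1}(\lambda\xi^d+\tau^d)
=\frac{\lambda\xi^d+\tau^d}{1-\lambda}.
\]
This rearranges to $\alpha/S\le\lambda$, with equality only when
$\tau=\lambda^q\xi$. So $\Phi$ has maximum $\ln\lambda$, attained at the single
point
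\[
\xi_*=\big(1+(1+\lambda^q)^d\big)^{-1/d},\qquad\tau_*=\lambda^q\xi_*,
\]
where $\alpha=\lambda$. The complement of any neighborhood of this point
contributes at most $(\lambda-c)^k$ for large $k$.

Near the maximum, both $x$ and $t$ are of order $k^{1/d}$. There $b'=o(1)$, so
$a=\Lambda(l)-H(t)+o(1)$. We also have $H(x)=x^d+dm\,x^{d-1}+o(x^{d-1})$.
Uniformly in a small neighborhood, it follows that
\[
\ln I_k=k\,\Phi-dm\Big(\xi^{d-1}+\frac{\tau^{d-1}}{\alpha}\Big)k^{1-1/d}
+o(k^{1-1/d}).
\]
At the maximum $\tau_*^{d-1}/\alpha=\xi_*^{d-1}$. Shrinking the neighborhood
gives the upper bound in (b), with
\begin{equation}\label{kappa}
\kappa_d=2dm\,\xi_*^{\,d-1},
\end{equation}
which is positive by Lemma \ref{exist}. For the lower bound, integrate over a
square of side $1/k$ about $(\xi_*,\tau_*)$. On it $k\Phi$ varies by $O(1)$. Its
$(h,u)$-area is at least $k^{-C}$, because $H'(x)$ and $\Lambda'(l)$ exceed 1
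there. This proves (b).

At $d=1$ we can find the prefactor. For $x<0$ we have $a\le\E X_-$, so this
region contributes at most $C^k/(k-2)!$. For $x\ge0$, integrate over $t$ and $a$.
We have
\begin{gather*}
\frac{\partial a}{\partial l}\Big|_t=\P(X<x),\qquad
b'=\E(X-x)_+,\qquad x=a+H(t)-t-b',\\
H(x)=x+m+\E(x+X)_-,\qquad \mu(dx)=\P(X>-x)\,H(x)e^{-H(x)}dx .
\end{gather*}
As $a\to\infty$ with $t$ fixed, the integrand of $2f_k$ is therefore asymptotic,
uniformly in $k$, to
\[
e^{t-m-2H(t)}\,ae^{-2a}\left[\frac{a^{k-1}}{(k-1)!}+H(t)\frac{a^{k-2}}{(k-2)!}\right].
\]
Because $H(t)\ge(t+m)_+$, it is everywhere at most
\[
C(1+|t|)^2e^{-|t|}\,(1+a)e^{-2a}
\left[\frac{a^{k-1}}{(k-1)!}+\frac{a^{k-2}}{(k-2)!}\right].
\]
The integral over $a$ concentrates near $k/2$, and dominated convergence in $t$
gives $f_k\sim C_1k\,2^{-k}$ with
\begin{equation}\label{C1}
C_1=\tfrac14\,e^{-m}\int_{-\infty}^{\infty}\big(1+2H(t)\big)\,e^{t-2H(t)}\,dt .
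\end{equation}

\section{Rank analysis: renormalized model}\label{s5}

Equation (\ref{lambda}) implies $1-\lambda_d\le2^{1-d}$, so the exponential rate
tends to zero as $d$ grows. At $d=\infty$, formula (\ref{fk}) reduces to a single
integral.

Here $H(x)=\sqrt2\,e^x$. Put $y=H(x)$ and $s=H(t)$, so that
$\mu(dx)=ye^{-y}dy$ and $\Lambda(l)=sy/2$. Also $\Lambda(t+X)=sY/2$, where $Y$
has density $ye^{-y}$. Hence $a=s\chi$, $b=s(1-\psi)$ and $b'=s\psi$, with
\[
\psi=(1+y/2)e^{-y},\qquad\chi=y/2-1+\psi .
\]
Integrating over $s$ gives the exact result
\begin{equation}\label{ren}
f_k=\frac14\int_0^\infty y^2e^{-y}\left[\frac{\chi^{k-1}}{(1+\chi)^k}
+\frac{k\psi\,\chi^{k-1}}{(1+\chi)^{k+1}}
+\frac{(k-1)(1-\psi)\chi^{k-2}}{(1+\chi)^k}\right]dy .
\end{equation}

Since $\chi/(1+\chi)\le e^{-2/(y+2)}$, the integrand is at most
$Cky^2\exp\big(-y-2(k-2)/(y+2)\big)$. The region $|y-\sqrt{2k}|>k^{1/3}$
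therefore contributes $O\big(\exp(-\sqrt{8k}-ck^{1/6})\big)$. In the remaining
window the third term dominates. Writing $y=\sqrt{2k}+z$, we have there
\[
y+k\ln\frac{1+\chi}{\chi}=y+\frac{2k}y+\frac{2k}{y^2}+o(1)
=\sqrt{8k}+\frac{z^2}{\sqrt{2k}}+1+o(1),
\]
while $\frac14y^2(k-1)(1-\psi)/\chi^2\sim k$. The Gaussian integral over $z$
gives
\[
f_k\sim k\,e^{-1}\sqrt\pi\,(2k)^{1/4}e^{-\sqrt{8k}},
\]
which completes the proof of Theorem \ref{t1}.

Percus and Martin noticed that an exponential fits this model less well than it
fits $d=2$. Part (c) shows that no exponential fits it at large $k$. The typical
rank nevertheless stays small, as they expected. Summing (\ref{ren}) gives
\[
\sum_kkf_k=\frac14\int_0^\infty y^2e^{-y}\Big(\frac{3y}2+2\psi\Big)dy=\frac{79}{32}.
\]

\section{Rank analysis: Euclidean case}\label{s6}

The difficulty in the Euclidean model is that a long link need not pass through
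an empty region. Instead we use local patterns of cities that force the tour to
make a detour, whatever it does elsewhere. A long link passing by enough of these
patterns could collect their cities more cheaply.

The next two lemmas hold for every optimal tour. The first is a packing argument
of the type used for 2-opt in \cite{CKT}. The second follows the idea, used by
Frieze and Pegden \cite{FP}, of placing several isolated clusters together so
that one of them is visited in a single pass. On the torus, links are represented
by shortest displacement vectors.

\begin{lemma}\label{pack}
At most $2\cdot3^d$ tour links longer than $4R$ have an endpoint in a given ball
of radius $R$.
\end{lemma}

\begin{proof}
Orient the tour, and suppose that more than $3^d$ such links start in the ball.
Then two of them, $uv$ and $u'v'$, have unit directions at distance at most 1.
Let their lengths be $s\ge s'>4R$. We have $|uu'|\le2R$ and
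$|vv'|\le2R+(s-s')+s'$. Replacing the two links by $uu'$ and $vv'$ gives a tour
shorter by at least $s'-4R>0$, a contradiction. The same bound holds for links
ending in the ball.
\end{proof}

Let $K=2\cdot3^d+1$, and fix points $z_1,\dots,z_K$ in the ball $B(0,\frac12)$,
no three of them collinear. This is where $d\ge2$ is used. By continuity there is
$\eta\in(0,\frac12)$ such that
\begin{equation}\label{detour}
|uv|+|v'u'|-|uu'|\ge5\eta
\end{equation}
whenever $v,v'\in B(z_j,\eta)$ and each of $u,u'$ lies in some $B(z_i,\eta)$ with
$i\ne j$. Taking $u=u'$ and $v=v'$ shows that these balls are at least $5\eta/2$
apart.

A {\it site\/} of scale $R$ is a ball $B(z,5R)$, and its {\it pockets\/} are the
balls $B(z+Rz_i,\eta R)$. The site is {\it clean\/} if every pocket contains a
city and every city of the site lies in a pocket.

\begin{lemma}\label{pocket}
A clean site has a pocket whose cities are consecutive on the tour, with both
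links out of it ending in other pockets of the site.
\end{lemma}

\begin{proof}
The pockets lie in $B(z,R)$, and a link longer than $4R$ has at most one endpoint
in that ball. By Lemma \ref{pack}, some pocket contains no endpoint of such a
link. All links out of this pocket end in the site, and hence in other pockets.

Suppose that the tour visits this pocket in two or more separate runs. Take one
run, with ends $v,v'$, cut it out and join its two outside neighbors. By
(\ref{detour}) this saves at least $5\eta R$. Let $w$ be a city of another run
and $w'$ a neighbor of $w$ on the shortened tour. Inserting the run between $w$
and $w'$ costs
\[
|wv|+|v'w'|-|ww'|\le|wv|+|v'w|\le4\eta R .
\]
This contradicts optimality.
\end{proof}

\subsection*{Upper bounds}

Take $R=1/10$, so that sites have diameter 1. Call a site {\it good\/} if it is
clean and has exactly one city in each pocket. By Lemma \ref{pocket} and
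(\ref{detour}), a good site contains a {\it movable\/} city: one whose two tour
neighbors lie in the site, and whose removal saves at least $\delta:=\eta/2$. For
a Poisson process of intensity between $\frac12$ and 1, a site is good with
probability at least some $p=p(d)>0$.

Put $D=1+1/\delta$, and let $\varepsilon>0$ be a small constant. Condition on the
positions $u,v$ of two cities, and suppose that $L=|uv|$ exceeds a large
constant. We claim that
\begin{equation}\label{link}
\P(uv\text{ is in the tour}\mid u,v)\le Ce^{-cL^d}.
\end{equation}

The domain contains a cylinder of length $L/4$ and radius $\varepsilon L/2$, with
axis parallel to $uv$, whose points lie within $\sqrt d\,\varepsilon L$ of the
line $uv$ and project onto the segment $uv$ at distance at least $L/8$ from both
ends. On the torus, take the cylinder about the middle of the segment. It does
not wrap around, since each coordinate of $v-u$ is at most half the period. In
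the cube, first contract the segment toward the center by the factor
$1-\varepsilon L/N^{1/d}$. By convexity, the $\varepsilon L/2$-neighborhood of
the contracted segment lies in the cube, and we take the cylinder about its
middle.

Inside the cylinder place $J\ge c(\varepsilon L)^{d-1}$ rows of disjoint sites,
parallel to the axis. Each row has $n=\lfloor L/4D\rfloor$ sites, with centers
$D$ apart.

Suppose that $uv$ is in the tour and that some row has $j\ge pn/2$ good sites.
Remove one movable city from each of them. These removals do not interact, so
they save at least $j\delta$. Then insert the $j$ cities, in their order along
the row, between $u$ and $v$.

A step with axial component $s>0$ and transverse component $h$ has length at most
$s+h^2/2s$, and the axial components add up to $L$. Between consecutive inserted
cities, $s\ge D-1$ and $h\le1$. In the first and last steps, $s\ge L/8$ and
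$h\le\sqrt d\,\varepsilon L$. The net change in the tour length is thus at most
\[
-j\delta+\frac{j}{2(D-1)}+8d\varepsilon^2L
\le-\frac{p\delta n}{4}+8d\varepsilon^2L .
\]
This is negative if $\varepsilon$ is small enough and $L$ is large. So if $uv$ is
in the optimal tour, every row has fewer than $pn/2$ good sites.

For a Poisson process the sites are independent. By the Chernoff bound this event
then has probability at most $(e^{-pn/8})^J\le e^{-cL^d}$.

To pass to the actual ensemble, put $N'=N-2$. For small $\varepsilon$ the
cylinder occupies a fraction $\omega\le\frac12$ of the domain. Compare the law of
the cities in the cylinder with a Poisson process of intensity $N'/N$. On
configurations of $i$ points, the relative density is
\[
\frac{\P\big({\rm Poisson}((1-\omega)N')=N'-i\big)}
{\P\big({\rm Poisson}(N')=N'\big)}\le C
\]
by Stirling's formula. This proves (\ref{link}).

Summing (\ref{link}) over the other $N-1$ cities bounds the left side of
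(\ref{tail}) by $C\int_{|w|>L}e^{-c|w|^d}dw$ for large $L$. This gives
(\ref{tail}), after adjusting the constants to cover bounded $L$.

Now choose $L$ so that a ball of radius $L$ has volume $k/10$. A link of rank at
least $k$ at city 1 is either longer than $L$, or else at least $k$ other cities
lie within distance $L$ of city 1. The latter event has probability at most
$(e/10)^k$. This proves the upper bound in (\ref{euc}). Union bounds over the
cities give the upper bounds on the largest rank and on the longest link.

\subsection*{Lower bounds}

Take $R=k^{1/d}$. In each pocket fix two balls of radius $\eta R/10$, one at the
center and the other centered at distance $4\eta R/5$ from it. Call a site
{\it $k$-good\/} if each pocket has $k$ cities in its first ball and one city in
its second, and the site contains no other city.

Cities in the first ball are within $\eta R/5$ of one another. Their distances to
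the city in the second ball lie between $3\eta R/5$ and $\eta R$, and all other
cities are at least $5\eta R/2$ away. So the city in the second ball is the
$k$th-nearest neighbor of every city in the first. By Lemma \ref{pocket}, the
$k+1$ cities of some pocket are consecutive on the tour. Hence every $k$-good
site contains a tour link of rank exactly $k$, with length at least
$3\eta k^{1/d}/5$.

A site has volume $V\le Ck$, and each small ball has volume $V_0\ge ck$. Put
$n=K(k+1)$. For $k\le cN$ we have $n,V\le N/2$, and a given site is $k$-good with
probability
\[
\frac{N!}{(N-n)!\,N^{n}}\Big(1-\frac VN\Big)^{N-n}
\Big(\frac{V_0^{k+1}}{k!}\Big)^K
\ge2^{-n}e^{-2V}\Big(\frac{V_0^{k+1}}{k^k}\Big)^K\ge e^{-Ck}.
\]
The domain contains at least $cN/k$ disjoint sites. Therefore
$2Nf_k(N)\ge(cN/k)e^{-Ck}$, which is the lower bound in (\ref{euc}).

Finally, for a Poisson process of intensity 1 these sites are $k$-good
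independently, each with probability
$e^{-V}(V_0^{k+1}/k!)^K\ge e^{-Ck}$. Conditioning on exactly $N$ points
multiplies probabilities by at most $C\sqrt N$. So the probability that no site
is $k$-good is at most $C\sqrt N\exp(-cNe^{-Ck}/k)$. This tends to zero when $k$
is a small multiple of $\ln N$, which completes the proof of Theorem \ref{t2}.

\section{Conclusion}

The exponential law conjectured by Percus and Martin holds in the random link TSP
for every finite $d$, and in the Euclidean TSP for every $d\ge2$. In the random
link model the cavity method gives the limiting frequencies exactly. The decay
factor equals $\frac12$ up to $d=1$ and exceeds $\frac12$ for $d>1$. For $d\ge1$
the decay is never a pure exponential, and in the renormalized model it becomes a
stretched exponential. In the Euclidean model, lists of the nearest $C\ln N$
neighbors whp contain the whole optimal tour, and lists of length $c\ln N$ do not.

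Two questions remain. Our Euclidean bounds determine the order of $\ln f_k(N)$,
but we have not shown that an exact decay rate exists there. Our random link
asymptotics take $N\to\infty$ before $k\to\infty$, and so they do not describe
the largest rank in a finite instance.

\end{document}
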